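\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\im{\mathrm i}
\newcommand\V{\mathcal V}
\newcommand\fc{\mathfrak c}
\newcommand\se{\mathsf e}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Local limit theorems and Edgeworth expansions\\ for Breuer--Major sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the local behaviour of sums of non-linear functions of a stationary
Gaussian sequence. We show that Gnedenko's local limit theorem holds for
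integer-valued functions under exactly the assumptions of the Breuer--Major
theorem, and we prove a non-lattice counterpart. Long memory is allowed, and no
smoothness, strong mixing or spectral condition is imposed. Under stronger moment
assumptions and slightly faster decay of the covariance, we obtain Edgeworth
expansions of every order for every Hermite rank. The proofs use a Brownian
embedding whose last increments act as a smoothing noise.
\end{abstract}

\section{Introduction}

Sums $S_n=\sum_{k=1}^n g(X_k)$, where $X$ is a stationary Gaussian sequence with
covariance $\rho$, are a basic model for dependent data. Power variations,
exceedance counts and empirical distribution functions are typical examples. The
theorem of Breuer and Major \cite{BM} states that $S_n$ is asymptotically normal
if $g$ is square integrable with Hermite rank $d$ and $\sum_k|\rho(k)|^d<\infty$.

Much work has been devoted to refinements of this result. Rates for general $g$
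were given in \cite{NPP}. Convergence in total variation was studied in
\cite{NZ,NPY,NNP,ADP}, always for weakly differentiable $g$. Uniform convergence
of densities was obtained for polynomials in \cite{HNTX,HMP}, and \cite{TY} gives
high order expansions for Malliavin smooth functionals. None of these results
determines the asymptotics of $\P(S_n=x)$ when $g$ is an indicator function. The
local theorems and expansions available for other dependent sequences rest on
fast mixing, linearity or the Markov property, see e.g.\ \cite{GH,FPS,HPW}. The
Breuer--Major condition provides none of these. It allows long memory, and even
sequences that are determined by their past. To our knowledge, it has remained
open whether the Breuer--Major theorem has a local form.

We answer this question affirmatively. For integer-valued $g$ of span one, the
local limit theorem holds with no additional assumption (Theorem \ref{LLT}). The
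non-lattice version holds for all non-polynomial $g$, apart from an explicit
obstruction that can really occur (Section \ref{sec6}). If $g$ has all moments
and $\sum_k|\rho(k)|^b<\infty$ for some $b<d$, we obtain expansions whose error
is smaller than any prescribed power of $1/n$ (Theorem \ref{EE}).

The martingale embedding behind Corollary \ref{rate} follows the work of Podolskij, Veliyev and Yoshida
\cite{PVY} on the pre-averaging estimator. They embed their statistic in a
Brownian martingale and use an independent part of the Gaussian input, the
observation noise, to smooth its law. Correction terms are then computed by
Gaussian duality. In our model there may be no independent white noise component,
and $g$ cannot be differentiated. In loose analogy, we use the last increments of the
embedding as the noise, and we work at the level of Hermite
coefficients. These increments have the same long memory as $X$. The main new
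observation is that symmetrising over sufficiently many of them removes the
memory, while shortening them makes every frequency accessible to a perturbation
argument.

Several other tools are borrowed. The symmetrisation is Weyl differencing, as
used in \cite{Go,Gow,CTV}. Lemma \ref{decor} is a variant of the moment bounds in
\cite{Ta,BS}. Grouping strongly correlated points into clusters is familiar from
the study of Gaussian zeros \cite{Ga}, and the resummation in Section \ref{pf41}
is of Mayer type. The use of Gebelein's inequality in Corollary \ref{rate}
follows \cite{NPY}.

Section \ref{sec2} introduces the model and Section \ref{sec3} the embedding.
Section \ref{sec4} contains a general result on products, which we apply in
Section \ref{sec5}. Section \ref{sec6} treats the functions that violate our
non-degeneracy condition. Examples follow in Section \ref{sec7}, and the proofs
are collected in Section \ref{sec8}.

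\section{Setting}\label{sec2}

Let $(X_k)_{k\in\Z}$ be a centred stationary Gaussian sequence with
$\rho(k)=\E[X_0X_k]$ and $\rho(0)=1$. Our standing assumption is
\begin{description}
\item[[R\!\!]] $\sum_{k\in\Z}|\rho(k)|^b<\infty$ for some $b\in(0,\infty)$.
\end{description}
Since $\rho(k)\to0$, the spectral measure has no atoms. A non-zero trigonometric
polynomial has finitely many zeros, so $R_A=(\rho(k-l))_{k,l\in A}$ is invertible
for every finite $A\subset\Z$. In particular,
$\rho_*:=\max_{k\ne0}|\rho(k)|<1$.

For a measurable function $g:\R\to\R$ we set
\[
S_n=\sum_{k=1}^ng(X_k),\qquad \varphi_n(\theta)=\E[e^{\im\theta S_n}].
\]
Functions that agree almost everywhere are identified. If $g(X_0)$ is square
integrable and not constant, we write
\[
\mu=\E[g(X_0)],\qquad\sigma_n^2=\Var(S_n),\qquad Z_n=(S_n-n\mu)/\sigma_n .
\]
We denote by $\phi$ the standard normal density, by $H_q$ the monic Hermite
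polynomials, and by $\Phi^{(q)}$ the projection of a Gaussian functional $\Phi$
onto the $q$th Wiener chaos. The Breuer--Major condition reads as follows.
\begin{description}
\item[[BM\!\!]] $g(X_0)$ is square integrable and, for some integer $d\ge1$, we
have $g(X_0)^{(q)}=0$ for $1\le q<d$ and $\sum_k|\rho(k)|^d<\infty$.
\end{description}
It implies [R] with $b=d$.

\begin{theorem}[\cite{BM}]\label{CLT}
Under {\rm[BM]}, the limit $\sigma^2=\lim\sigma_n^2/n$ exists and
$(S_n-n\mu)/\sqrt n$ converges in law to $N(0,\sigma^2)$.
\end{theorem}

Throughout, $c$ and $C$ are positive constants that do not depend on $n$.

\section{Embedding and stochastic decomposition}\label{sec3}

Let $(W^k)_{k\in\Z}$ be jointly Gaussian Brownian motions with
$\E[W^k_sW^l_t]=(s\wedge t)\rho(k-l)$, and let $(\mathcal F_t)$ be their
filtration. We may assume that $X_k=W^k_1$. Then $Z_n$ is the terminal value of
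the continuous martingale $M^n_t=\E[Z_n|\mathcal F_t]$.

We now separate a noise from the signal. Fix once and for all an integer $r$ with
\begin{equation}\label{r}
r>b\qquad\text{and}\qquad\sum_{k\neq0}|\rho(k)|^r\le\frac14 .
\end{equation}
For $0\le\tau\le1/(2r)$, cutting $[1-r\tau,1]$ into $r$ equal intervals gives
\[
X_k=\sqrt{1-r\tau}\,U_k+\sqrt\tau\sum_{j=1}^rV^{j,0}_k,
\]
where $U,V^{1,0},\dots,V^{r,0}$ are independent copies of $X$. Take further
independent copies $V^{1,1},\dots,V^{r,1}$, and collect the $2r+1$ variables at
site $k$ in a vector $\xi_k$. For measurable $a:\R\to\R$, define
\[
X_k^\omega=\sqrt{1-r\tau}\,U_k+\sqrt\tau\sum_{j=1}^rV_k^{j,\omega_j},\qquad
\Delta_\tau a(\xi_k)=\sum_{\omega\in\{0,1\}^r}(-1)^{|\omega|}a(X_k^\omega).
\]
The quadratic variation controls small frequencies, and the noise controls large
ones.

\begin{proposition}\label{embed}
{\rm(i)} If $g(X_0)$ is square integrable and not constant, then
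\[
\big|\E[e^{\im tZ_n}]-e^{-t^2/2}\big|\le\frac{t^2}2\,\E\big|\langle M^n\rangle_1-1\big|.
\]
{\rm(ii)} For every measurable $a$ and every $\tau\in[0,1/(2r)]$,
\[
\Big|\E\prod_{k=1}^ne^{\im a(X_k)}\Big|^{2^r}\le
\E\prod_{k=1}^ne^{\im\Delta_\tau a(\xi_k)}.
\]
\end{proposition}

The role of the Malliavin covariance in \cite{PVY} is played here by
\[
\V(a)=v_a\big(1/(2r)\big),\qquad\text{where}\quad
v_a(\tau)=\E\big|e^{\im\Delta_\tau a(\xi_0)}-1\big|^2 .
\]

\begin{lemma}\label{nondeg}
{\rm(i)} The function $v_a$ is continuous and $v_a(0)=0$.

{\rm(ii)} If $\V(a)=0$, then $a-P\in2\pi\Z$ a.e.\ for some polynomial $P$.

{\rm(iii)} If $g$ is not a polynomial, then
$\mathcal Z=\{\theta:\V(\theta g)=0\}$ is a discrete subgroup of $\R$. On every
compact set, $\V(\theta g)\ge c\operatorname{dist}(\theta,\mathcal Z)^2$.
\end{lemma}

Both statements are proved in Section \ref{pf3}.

\section{Asymptotic theory for products}\label{sec4}

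In this section $(\xi_k)$ is an $\R^\nu$-valued sequence whose coordinates are
independent copies of $X$. We fix an integer $m>b$ and set
\[
s_m=\sum_{k\ne0}|\rho(k)|^m,\qquad\kappa=\tfrac18\min(1/m,\,1-\rho_*).
\]
We consider a measurable function $f:\R^\nu\to\mathbb C$ with $|f|=1$, which may
depend on $n$. For a constant $\Lambda>0$ we impose two conditions.
\begin{description}
\item[[B1\!\!]] $v:=\E|f(\xi_0)-1|^2\le\Lambda n^{-1}\log n$.
\item[[B2\!\!]] $\|f(\xi_0)^{(q)}\|_2\le\Lambda n^{-1+\kappa}$ for $1\le q<m$.
\end{description}
We write $\E f=\E[f(\xi_0)]$, $u_k=f(\xi_k)/\E f-1$ and
$u_A=\prod_{k\in A}u_k$. Given an integer $L\ge2$, we turn $\{1,\dots,n\}$ into
a graph by joining $k\ne l$ whenever
\[
|\rho(k-l)|>\eta:=n^{-\kappa/(4Lm)}.
\]
For an edge $\se=\{k,l\}$ let $w(\se)=\E[u_ku_l]$, and let $w=\sum_\se w(\se)$.

\begin{theorem}\label{prod}
For all $\Lambda,\gamma>0$ there are $L,D,C,n_0$ such that the following holds
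for all $n\ge n_0$ and all $f$ satisfying {\rm[B1]} and {\rm[B2]}.

{\rm(i)} $\big|\E\prod_{k=1}^nf(\xi_k)\big|\le C|\E f|^ne^{s_mnv}+Cn^{-\gamma}$.

{\rm(ii)} $\big|\E\prod_{k=1}^nf(\xi_k)-(\E f)^ne^wQ\big|\le Cn^{-\gamma}$, where
$|Q|\le C$ and $Q$ is a polynomial of degree at most $D$ in the moments
$\E[u_A]$, $|A|\le D$. Its coefficients do not depend on $f$, and their absolute
values sum to at most $n^D$.
\end{theorem}

The proof occupies Sections \ref{gauss}--\ref{pf41}. We use part (i) at large
frequencies and part (ii) at small frequencies.

\section{Main results: Local limit theorems and expansions}\label{sec5}

\subsection{The characteristic function}

Our basic estimate involves neither moments nor the Hermite rank.

\begin{theorem}\label{main}
Assume {\rm[R]}. For every $\gamma>0$ there is $C$ such that, for all $n$ and all
measurable $a:\R\to\R$,
\[
\Big|\E\exp\Big(\im\sum_{k=1}^na(X_k)\Big)\Big|
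\le C\exp\big(-2^{-r-2}\,n\V(a)\big)+Cn^{-\gamma}.
\]
\end{theorem}

See Section \ref{pfmain} for the proof. Together with Lemma \ref{nondeg}(iii) and
Esseen's concentration inequality, it gives a bound of Kolmogorov--Rogozin type.

\begin{corollary}\label{conc}
Assume {\rm[R]}. If $g$ is measurable and not a polynomial, then
$\sup_x\P(|S_n-x|\le1)\le Cn^{-1/2}$.
\end{corollary}

\subsection{Local limit theorems}

We distinguish a lattice and a non-lattice condition.
\begin{description}
\item[[L\!\!]] $g$ takes values in $\Z$, and $g(X_0)$ is not concentrated on a
residue class modulo any integer larger than one.
\item[[V\!\!]] There is no $\theta\ne0$ and no polynomial $P$ such that
$\theta g-P\in2\pi\Z$ a.e.
\end{description}
We write $x_n=(x-n\mu)/\sigma_n$. The next theorem is our main result.

\begin{theorem}\label{LLT}
Assume {\rm[BM]}.

{\rm(i)} Under {\rm[L]}, we have $\sigma>0$ and
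\[
\sup_{x\in\Z}\big|\sigma_n\P(S_n=x)-\phi(x_n)\big|\longrightarrow0 .
\]

{\rm(ii)} Under {\rm[V]}, we have $\sigma>0$ and, for every $h>0$,
\begin{equation}\label{stone}
\sup_{x\in\R}\big|\sigma_n\P(x<S_n\le x+h)-h\phi(x_n)\big|\longrightarrow0 .
\end{equation}
\end{theorem}

See Section \ref{pfLLT} for the proof. For integer-valued $g$, Condition [L] is
clearly necessary in (i). Thus the criterion is the same as for independent
summands.

\subsection{Edgeworth expansions}

We define the approximating density
\[
p_{n,D}(y)=\phi(y)\Big(1+\sum_{j=3}^D\frac{\E[H_j(Z_n)]}{j!}H_j(y)\Big).
\]
This is the Edgeworth series arranged by Hermite degree. In terms of the
cumulants $\kappa_j$ of $Z_n$, the coefficients $\E[H_j(Z_n)]$ for $j=3,4,5,6$
are $\kappa_3$, $\kappa_4$, $\kappa_5$ and $\kappa_6+10\kappa_3^2$. We use this
arrangement because, under long memory, $\kappa_j$ need not be of order
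$n^{1-j/2}$.

\begin{theorem}\label{EE}
Assume {\rm[BM]}, that {\rm[R]} holds with some $b<d$, and that $g(X_0)$ has
moments of all orders. Let $\gamma>0$.

{\rm(i)} Under {\rm[L]}, there is an integer $D$ such that
\[
\sup_{x\in\Z}\big|\sigma_n\P(S_n=x)-p_{n,D}(x_n)\big|=O(n^{-\gamma}).
\]

{\rm(ii)} If $\liminf_{|\theta|\to\infty}\V(\theta g)>0$, there is an integer $D$
such that
\[
\sup_{y\in\R}\Big|\P(Z_n\le y)-\int_{-\infty}^yp_{n,D}(z)\,dz\Big|=O(n^{-\gamma}).
\]
\end{theorem}

\begin{remark}\label{cramer}
The condition in (ii) is Cram\'er's condition for the single random variable
$\Delta g:=\Delta_{1/(2r)}g(\xi_0)$. It holds if $g$ is Lipschitz and not a
polynomial on some open interval $I$. Indeed, on the convex open set where all
$X_0^\omega$ lie in $I$, the function $\Delta g$ is Lipschitz and not constant.
Its gradient is therefore non-zero on a set of positive measure, so its law has
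an absolutely continuous component.
\end{remark}

As in martingale expansions, the size of the correction is controlled by the
fluctuation of the quadratic variation.

\begin{corollary}\label{rate}
In the situation of Theorem \ref{EE}{\rm(i)},
\[
\sup_{x\in\Z}\big|\sigma_n\P(S_n=x)-\phi(x_n)\big|
\le C\,\E\big|\langle M^n\rangle_1-1\big|+Cn^{-\gamma}.
\]
If $d=1$, or if $d=2$ and $g$ is even, the left side is at most
$Cn^{-1/2}\sum_{|k|<n}|\rho(k)|$.
\end{corollary}

The theorem and the corollary are proved in Section \ref{pfEE}. The last rate is
the one obtained in \cite{NPY}, in total variation, for weakly differentiable
$g$. We do not claim that it is sharp under long memory.

\section{The case of a polynomial plus a lattice function}\label{sec6}

Condition [V] excludes some non-lattice functions, such as the rounding error
$g(x)=x-\lfloor x\rfloor$. Some restriction is unavoidable. Let
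$X_k=(\zeta_k-\zeta_{k-1})/\sqrt2$ with independent standard normal $\zeta_k$,
and let $g(x)=x+1_{\{x>0\}}$. Then [BM] holds and $g(X_0)$ has a density, but
$\varphi_n(2\pi)=e^{-2\pi^2}$ for all $n$. Hence $S_n$ is not asymptotically
uniform modulo one, and \eqref{stone} fails. The reason is that the polynomial
part of $S_n$ has bounded variance. There is no other obstruction.

\begin{theorem}\label{degenerate}
Assume {\rm[BM]} and that $g$ is not a polynomial. Suppose that
$\Var(\sum_{k=1}^nP(X_k))\to\infty$ for every polynomial $P$ such that
$\theta g-P\in2\pi\Z$ a.e.\ for some $\theta\ne0$. Then $\sigma>0$ and
\eqref{stone} holds.
\end{theorem}

See Section \ref{pfLLT} for the proof. If $\rho\ge0$, the variance condition
holds for every non-constant $P$. The hypothesis on $P$ then says precisely that
$g(X_0)$ is non-lattice, as in Stone's theorem.

\begin{remark}
We do not treat polynomial $g$, for which we refer to \cite{HNTX,HMP}. Outside
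the Breuer--Major regime, Theorem \ref{main} and Corollary \ref{conc} remain
valid, but we do not prove a local limit theorem there.
\end{remark}

\section{Examples}\label{sec7}

\begin{example}
Let $X$ be fractional Gaussian noise with Hurst index $H<3/4$. Then
$\rho(k)=O(|k|^{2H-2})$, so [R] holds with some $b<2$. For $z>0$, the function
$g(x)=1_{\{|x|>z\}}$ satisfies [L], and [BM] holds with $d=2$. The number of
exceedances therefore has a local expansion of every order. The error in Theorem
\ref{LLT}(i) is $O(n^{-1/2})$ for $H\le1/2$ and $O(n^{2H-3/2})$ for $H>1/2$. By
Remark \ref{cramer}, Theorem \ref{EE}(ii) applies to the power variation
$\sum_k|X_k|^p$ for every $p>0$ that is not an even integer.
\end{example}

\begin{example}
Let $\rho(k)=\sin(k)/k$. The spectral density vanishes on an interval, so $X$ is
determined by its past and is not strongly mixing. Moreover, $\rho$ is not
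absolutely summable. Since [R] holds for every $b>1$, Theorem \ref{EE} still
applies to both statistics of the previous example.
\end{example}

\section{Proofs}\label{sec8}

\subsection{Proofs of Proposition \ref{embed} and Lemma \ref{nondeg}}\label{pf3}

\begin{proof}[Proof of Proposition \ref{embed}]
(i) By the Dambis--Dubins--Schwarz theorem, $Z_n=B_T$ for a Brownian motion $B$
and the stopping time $T=\langle M^n\rangle_1$, where $\E T=1$. Dynkin's formula
gives $\E e^{\im tB_T}=1-\frac{t^2}2\E\int_0^Te^{\im tB_s}ds$. Subtract the same
identity with $T$ replaced by $1$.

(ii) Let $G$ be bounded, and let $V,V',Y$ be independent, with $V$ and $V'$
identically distributed. Then
\[
|\E G(V,Y)|^2\le\E\big|\E[G(V,Y)|Y]\big|^2=\E\big[G(V,Y)\overline{G(V',Y)}\big].
\]
Apply this successively with $(V,V')=(V^{j,0},V^{j,1})$ for $j=1,\dots,r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nondeg}]
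Write $h=e^{\im a}$.

(i) Each $X_0^\omega$ is standard normal and depends continuously on $\tau$.
Approximating $h$ by bounded continuous functions, we see that $h(X_0^\omega)$ is
$L^2$-continuous in $\tau$. Moreover, $\Delta_0a=0$.

(ii) We have $X_0^\omega=x+\omega\cdot y$, where $(x,y)$ is a non-degenerate
Gaussian vector in $\R\times\R^r$. Thus $\V(a)=0$ implies
\[
h(x)=\prod_{\omega\ne0}h(x+\omega\cdot y)^{(-1)^{|\omega|+1}}
\qquad\text{for a.e.\ }(x,y).
\]
Integrate over $y\in[0,1]^r$. The resulting right side is continuous in $x$,
because translations are continuous in $L^1_{\rm loc}$. Hence $h=e^{\im P}$ a.e.\
for a continuous real function $P$. The continuous function
$\sum_\omega(-1)^{|\omega|}P(x+\omega\cdot y)$ takes values in $2\pi\Z$ and
vanishes at $y=0$, so it vanishes identically. Therefore the $r$th distributional
derivative of $P$ is zero, and $P$ is a polynomial.

(iii) Suppose that $\Delta g=\Delta_{1/(2r)}g(\xi_0)$ vanishes a.s. By (ii),
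$g=P_1+2\pi N_1$ and $\sqrt2g=P_2+2\pi N_2$, with polynomials $P_j$ and
integer-valued functions $N_j$. The polynomial
$\sqrt2P_1-P_2=2\pi(N_2-\sqrt2N_1)$ takes countably many values outside a null
set, so it is constant. As $\sqrt2$ is irrational, $N_1$ is constant. Then $g$ is
a polynomial, which is a contradiction. Consequently, for small $|\theta|$,
\[
\V(\theta g)\ge\frac{4\theta^2}{\pi^2}
\E\big[(\Delta g)^21_{\{|\theta\Delta g|\le\pi\}}\big]\ge c\theta^2 .
\]
The set $\mathcal Z=\{\theta:\theta\Delta g\in2\pi\Z\text{ a.s.}\}$ is a group,
and $\theta\mapsto\V(\theta g)$ is continuous and $\mathcal Z$-periodic. Both
claims follow.
\end{proof}

\subsection{Two Gaussian lemmas}\label{gauss}

Until the end of Section \ref{pf41} we use the notation of Section \ref{sec4}.

\begin{lemma}\label{holder}
{\rm(i)} For each $j$ there is $\lambda_j>0$ such that $R_A\ge\lambda_jI$
whenever $|A|\le j$.

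{\rm(ii)} Let $p_j=\min\big(1+(j-1)\rho_*,\ \|\rho\|_{\ell^m}\,j^{1-1/m}\big)$.
If $|A|=j$ and $h_k\ge0$, then
\[
\E\prod_{k\in A}h_k(\xi_k)\le\prod_{k\in A}\|h_k(\xi_0)\|_{p_j}.
\]
\end{lemma}

\begin{proof}
(i) We argue by induction, with $\lambda_1=1$. Choose $\ell$ such that
$|\rho(k)|\le\lambda_{j-1}/(2j)$ for $|k|>\ell$. If $A$ has a gap larger than
$\ell$, splitting it there gives $R_A\ge\frac12\lambda_{j-1}I$. Up to translation
only finitely many sets remain, and their covariance matrices are invertible.

(ii) Bounding the row sums gives $R_A\le p_jI$. The claim is then the Gaussian
H\"older inequality \cite[Theorem 1]{CDP}: if standard normal vectors $\xi_k$ are
jointly Gaussian with joint covariance at most $pI$, then
$\E\prod_kh_k(\xi_k)\le\prod_k\|h_k(\xi_k)\|_p$.
\end{proof}

For disjoint sets $K,K'$ we write $\rho(K,K')=\max_{k\in K,l\in K'}|\rho(k-l)|$.

\begin{lemma}\label{decor}
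There is $C_0=C_0(\rho,L,\nu)$ with the following property. Let $K_1,\dots,K_s$,
$s\ge2$, be disjoint sets of at most $2L$ integers each. Let $\Phi_j$ be a
bounded centred function of $(\xi_k)_{k\in K_j}$, and set
$\rho_j=\max_{j'\ne j}\rho(K_j,K_{j'})$. If $C_0s\rho_j\le1/4$ for all $j$, then
\[
\Big|\E\prod_{j=1}^s\Phi_j\Big|\le
\prod_{j=1}^s\sum_{q\ge1}(C_0s\rho_j)^{q/2}\|\Phi_j^{(q)}\|_2 .
\]
\end{lemma}

\begin{proof}
Multiply $(\xi_k)_{k\in K_j}$ by $R_{K_j}^{-1/2}$ to obtain a standard normal
vector $G_j$ of dimension at most $2L\nu$. Then $G=(G_1,\dots,G_s)$ has
covariance $I+\Gamma$, where the diagonal blocks of $\Gamma$ vanish. By Lemma
\ref{holder}(i), a row $i$ in block $j$ satisfies
$\epsilon_i:=\sum_{i'}|\Gamma_{ii'}|\le Cs\rho_j$. For $C_0$ large we thus have
$\|\Gamma\|<1$. Hence the density of $G$ with respect to the standard normal law
is square integrable.

Its Hermite coefficients are determined by
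\[
\sum_\alpha\frac{z^\alpha}{\alpha!}\,\E[H_\alpha(G)]=\exp(z^\top\Gamma z/2),
\qquad |z^\top\Gamma z|\le\sum_i\epsilon_i|z_i|^2 .
\]
Cauchy's estimate with $|z_i|^2=\alpha_i/\epsilon_i$ (a limit if $\epsilon_i=0$)
and the bound $\alpha_i!\le\alpha_i^{\alpha_i}$ give
\[
|\E[H_\alpha(G)]|/\sqrt{\alpha!}\le\prod_i(e\epsilon_i)^{\alpha_i/2}.
\]
Now apply Parseval's identity to this density and $\prod_j\Phi_j$. Under the
standard normal law the Hermite coefficients of the product factorise over the
blocks. Block $j$ has at most $(2L\nu)^q$ multi-indices of length $q$, so the
corresponding coefficients have absolute sum at most
$(2L\nu)^{q/2}\|\Phi_j^{(q)}\|_2$. The coefficient with $q=0$ vanishes.
\end{proof}

\subsection{Cluster estimates}

Fix $L\ge2$ and let $J=\lceil\log^2n\rceil$. Constants may depend on $L$ and
$\Lambda$, but not on $f$, and $n$ is assumed to be large. Since
$1-|\E f|^2\le v\le1/2$, we have
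\begin{equation}\label{u}
\E u_k=0,\qquad|u_k|\le3,\qquad\E|u_k|^2\le2v .
\end{equation}
Every vertex of the graph has degree at most $C\eta^{-m}=Cn^{\kappa/(4L)}$. Hence
a given vertex lies in at most $Cn^{\kappa/2}$ connected sets of at most $2L+1$
points. Likewise, at most $Cn^{\kappa/2}$ vertices lie within graph distance $2L$
of it.

A \emph{cluster} $\fc$ is a connected set of at most $2L$ vertices, in which each
vertex $k$ carries one of the labels $2u_k$, $2\bar u_k$, $4|u_k|^2$. Let
$\Phi_\fc$ be the product of the labels, and let
$\Phi_\fc^\circ=\Phi_\fc-\E\Phi_\fc$. A cluster is \emph{heavy} if it has at
least three points, or if it has two points and at least one label $4|u_k|^2$.
Clusters are \emph{separated} if they are pairwise disjoint and no edge joins two
of them.

\begin{lemma}\label{cluster}
There is $\delta>0$ such that the following holds for large $n$.

{\rm(i)} The sums of $|\E[u_ku_l]|$ and of $|\E[u_k\bar u_l]|$ over all edges
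$\{k,l\}$ are each at most $s_mnv+1$.

{\rm(ii)} The sum of $|\E\Phi_\fc|$ over all heavy clusters is at most
$n^{-\delta}$.

{\rm(iii)} For $1\le s\le2J$, the sum of $|\E\prod_{j=1}^s\Phi^\circ_{\fc_j}|$
over all sets $\{\fc_1,\dots,\fc_s\}$ of separated clusters is at most
$n^{-\delta s}$.
\end{lemma}

\begin{proof}
(i) Both moments are bounded by $\sum_{q\ge1}|\rho(k-l)|^q\|u_0^{(q)}\|_2^2$. By
\eqref{u}, the terms with $q\ge m$ contribute at most $s_mnv$ in total. By [B2],
the others contribute $O(n^{1+\kappa/2}n^{-2+2\kappa})=o(1)$.

(ii) Let $k,l,l'$ be distinct. Since $p_2\le1+\rho_*<2$ and $p_3\le1+2\rho_*$,
Lemma \ref{holder}(ii) and \eqref{u} give
\begin{equation}\label{three}
\begin{gathered}
\E|u_k^2u_l|\le Cv^{\frac1{1+\rho_*}+\frac12},\qquad
\E|u_ku_lu_{l'}|\le Cv^{3/\max(2,1+2\rho_*)},\\
\|u_ku_l\|_2\le Cv^{\frac1{1+\rho_*}} .
\end{gathered}
\end{equation}
The first two exponents exceed $1+2\kappa$, and the third exceeds $1/2+\kappa$.
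There are at most $Cn^{1+\kappa/2}$ clusters, so the sum in (ii) is
$O(n^{-\kappa})$.

(iii) The sum vanishes for $s=1$, so let $s\ge2$. Put $\beta_\fc=1$ if $\fc$ has
one point, and $\beta_\fc=n^{-\kappa}$ otherwise. Then
$\sum_{\fc\ni k}\beta_\fc\le4$ for every $k$. We claim that
\begin{equation}\label{norms}
\|\Phi_\fc\|_2\le C\beta_\fc\Big(\frac{\log n}n\Big)^{1/2},\qquad
\|\Phi_\fc^{(q)}\|_2\le Cn^{-1+\kappa}\quad(1\le q<m).
\end{equation}
The first bound follows from \eqref{u} and \eqref{three}. The second follows from
[B2] if $\Phi_\fc$ is $2u_k$ or $2\bar u_k$. In all other cases
$\E|\Phi_\fc|\le Cv$ and $|\Phi_\fc|\le C$. By hypercontractivity and duality,
\begin{equation}\label{hyper}
\|\Phi^{(q)}\|_2\le C_{p,q}\|\Phi\|_p\qquad(p>1).
\end{equation}
Thus $\|\Phi_\fc^{(q)}\|_2\le Cv^{1/p}$, and we take $p$ close to one.

As $J\eta\to0$, Lemma \ref{decor} applies to separated clusters. By
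\eqref{norms}, its $j$th factor is at most $\beta_{\fc_j}\Psi(\rho_j)$, where
\[
\Psi(x)=C(Jx)^{1/2}n^{-1+2\kappa}+C(Jx)^{m/2}\Big(\frac{\log n}n\Big)^{1/2}.
\]
Set $\psi(k)=\Psi(|\rho(k)|)1_{\{|\rho(k)|\le\eta\}}$. Using
$\sum_{|k|<n}|\rho(k)|\le Cn^{1-1/m}$ and [R], we obtain
\begin{equation}\label{Theta}
\Theta^2:=n\sum_{|k|<n}\psi(k)^2\le CJn^{4\kappa-1/m}+CJ^m\eta^{m-b}\log n .
\end{equation}
This is bounded by a negative power of $n$.

Let $T(\fc,\fc')=\Psi(\rho(\fc,\fc'))$ if $\fc$ and $\fc'$ are separated, and
$T(\fc,\fc')=0$ otherwise. Each $\rho_j$ is attained at some index $\pi(j)\ne j$.
Therefore the sum in (iii) is at most
\begin{equation}\label{maps}
\frac1{s!}\sum_\pi\ \sum_{\fc_1,\dots,\fc_s}\
\prod_{j=1}^s\beta_{\fc_j}T(\fc_j,\fc_{\pi(j)}),
\end{equation}
where $\pi$ runs over the maps of $\{1,\dots,s\}$ into itself without fixed
points. Since $T(\fc,\fc')\le\max_{k\in\fc,l\in\fc'}\psi(k-l)$, we have
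\[
\sum_\fc\beta_\fc T(\fc,\fc')\le8L\sum_{|k|<n}\psi(k)\le C\Theta,\qquad
\sum_{\fc,\fc'}\beta_\fc\beta_{\fc'}T(\fc,\fc')^2\le16\Theta^2 .
\]
Fix $\pi$. Using the first bound, we repeatedly sum out an index to which no
remaining index points. Only cycles of length $\ell\ge2$ are left. Each
contributes the trace of the $\ell$th power of the symmetric matrix
$(\beta_\fc^{1/2}T(\fc,\fc')\beta_{\fc'}^{1/2})$, which is at most
$(4\Theta)^\ell$ by the second bound. Hence \eqref{maps} is at most
$(s^s/s!)(C\Theta)^s\le(eC\Theta)^s$, and \eqref{Theta} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{prod}}\label{pf41}

We call $A\subset\{1,\dots,n\}$ \emph{sparse} if every connected set of at most
$2L+1$ vertices contains at most $L$ points of $A$. Let $\mathcal A$ be the
family of sparse sets with at most $J$ points. It is closed under taking subsets.

\medskip\noindent\emph{Step 1: Moment bounds.} We show that
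\begin{equation}\label{mom1}
\sum_{A\in\mathcal A}|\E u_A|\le Ce^{s_mnv},
\end{equation}
\begin{equation}\label{mom2}
\sum_{A,A'\in\mathcal A}2^{|A|+|A'|}\,|\E[u_A\bar u_{A'}]|\le Ce^{(8+16s_m)nv}.
\end{equation}
Let $A,A'\in\mathcal A$. By sparseness, $A\cup A'$ contains no connected set of
$2L+1$ points, so its components have at most $2L$ points. Thus
$2^{|A|+|A'|}u_A\bar u_{A'}=\prod_\fc\Phi_\fc$ for a family of at most $2J$
separated clusters, and this family determines $(A,A')$. Insert
$\Phi_\fc=\E\Phi_\fc+\Phi_\fc^\circ$ and expand. By Lemma \ref{cluster}(iii), the
left side of \eqref{mom2} is at most
\[
\exp\Big(\sum_\fc|\E\Phi_\fc|\Big)\sum_{s\ge0}n^{-\delta s}.
\]
In the exponent, the one-point clusters contribute at most $8nv$, the heavy
clusters at most $1$, and the others at most $16(s_mnv+1)$. This proves
\eqref{mom2}. The same argument with the single label $u_k$ proves \eqref{mom1},
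because the one-point clusters then have mean zero.

Put $\Lambda'=(4+8s_m)\Lambda$, which does not depend on $L$. If
$\mathcal B\subset\mathcal A$ consists of sets with at least $j$ points, then
\eqref{mom2} and [B1] give
\begin{equation}\label{sub}
\Big\|\sum_{A\in\mathcal B}u_A\Big\|_2\le C2^{-j}n^{\Lambda'} .
\end{equation}

\medskip\noindent\emph{Step 2: Truncation.} Let $\mathcal B_l$ consist of the
sets $A\notin\mathcal A$ with $\max A=l$ and $A\setminus\{l\}\in\mathcal A$.
Every set outside $\mathcal A$ has exactly one initial segment in
$\bigcup_l\mathcal B_l$. Hence
\[
\prod_{k=1}^n(1+u_k)=\sum_{A\in\mathcal A}u_A
+\sum_{l=1}^n\Big(\sum_{A\in\mathcal B_l}u_A\Big)\prod_{k=l+1}^n(1+u_k).
\]
Since $|f|=1$, we have $|(\E f)^n\prod_{k>l}(1+u_k)|\le1$. It follows that
\begin{equation}\label{exit}
\Big|\E\prod_{k=1}^nf(\xi_k)-(\E f)^n\sum_{A\in\mathcal A}\E u_A\Big|
\le\sum_{l=1}^n\E\Big|\sum_{A\in\mathcal B_l}u_A\Big| .
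\end{equation}
For the sets with $J+1$ points, we factor out $u_l$ and use \eqref{sub} with
$j=J$. Their total contribution is at most $Cn^{1+\Lambda'}2^{-J}$.

Any other $A\in\mathcal B_l$ is not sparse, although $A\setminus\{l\}$ is. So
some connected set of at most $2L+1$ vertices meets $A$ in a set $K\ni l$ with
$|K|=L+1$. Choose one such $K$ for each $A$, and group the sets $A$ accordingly.
For given $l$ there are at most $Cn^{\kappa/2}$ groups. In each group we factor
out $u_K$. The remaining sets $A\setminus K$ are distinct members of
$\mathcal A$. By the Cauchy--Schwarz inequality, \eqref{sub} and Lemma
\ref{holder}(ii), the group contributes at most
\[
Cn^{\Lambda'}\|u_K\|_2\le Cn^{\Lambda'}v^{(L+1)/(2p_{L+1})}.
\]
We have $(L+1)/p_{L+1}\ge(L+1)^{1/m}/\|\rho\|_{\ell^m}$. We can therefore fix $L$
so large that \eqref{exit} is $O(n^{-\gamma})$. Together with \eqref{mom1}, this
proves (i).

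\medskip\noindent\emph{Step 3: Resummation.} Expand
$\sum_{A\in\mathcal A}\E u_A$ as in Step 1, with the single label $u_k$. In a
non-zero term, each component of $A$ is of one of three kinds:
\begin{itemize}
\item it is centred;
\item it has at least three points and is replaced by its mean;
\item it is an edge $\se$ and is replaced by $w(\se)$.
\end{itemize}
We call the components of the first two kinds, together with their kinds, the
\emph{core} of the term. By Lemma \ref{cluster}(ii) and (iii), the cores with $s$
components have total absolute weight at most $(s+1)n^{-\delta s}$. By Lemma
\ref{cluster}(i), $\sum_\se|w(\se)|\le C\log n$, so all families of edges have
total absolute weight at most $n^C$. Up to an error $O(n^{-\gamma})$, we may thus
keep only the cores with at most $s_0$ components, for a constant $s_0$. We may
then also drop the restriction $|A|\le J$. It affects only families of at least
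$J/3$ edges, whose total weight is at most
$\sum_{N\ge J/3}(C\log n)^N/N!=O(n^{-\gamma})$.

Fix a retained core. Let $\chi(\se_1,\dots,\se_N)$ be the indicator that these
edges and the components of the core are separated and have a sparse union.
Define
\[
\widehat\chi(\se_1,\dots,\se_N)=\sum_{I\subset\{1,\dots,N\}}(-1)^{N-|I|}
\chi\big((\se_i)_{i\in I}\big),\qquad\text{so that }|\widehat\chi|\le2^N .
\]
By M\"obius inversion, the sum over the families of edges equals
\begin{equation}\label{mayer}
\sum_{N\ge0}\frac1{N!}\sum_{\se_1,\dots,\se_N}\chi\prod_iw(\se_i)
=e^w\sum_{N\ge0}\frac1{N!}\sum_{\se_1,\dots,\se_N}\widehat\chi\prod_iw(\se_i).
\end{equation}
Suppose that $\se_i$ has graph distance more than $2L$ from the core and from all
the other edges of the tuple. Then its presence never changes $\chi$, and
$\widehat\chi=0$. In a non-zero term we can therefore let each edge point to the
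core, or to another edge, within distance $2L$. There are at most $N^N$ choices
of pointers.

For each choice, select one edge from every cycle of pointers. At most $N/2$
edges are selected, and the sum over each of them gives a factor $C\log n$. Every
other edge has at most $Cn^\kappa$ possible positions once its target is fixed.
As $|w(\se)|\le2v$, its sum gives a factor $Cn^\kappa v\le n^{-3/4}$. Hence the
$N$th term of the last series in \eqref{mayer} is bounded by
\[
\frac{(2N)^N}{N!}\big(Cn^{-3/4}\log n\big)^{N/2}\le n^{-N/4}.
\]
Since $|e^w|\le n^C$, we can truncate this series at a fixed $N$, with error
$O(n^{-\gamma})$. Let $Q$ be the sum, over the retained cores, of the weight of
the core times its truncated series. Then $|Q|\le C$. Each term of $Q$ involves a
bounded number of sites, and the graph does not depend on $f$. So $Q$ has the
stated form, and (ii) follows from \eqref{exit}. \qed

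\subsection{Proof of Theorem \ref{main}}\label{pfmain}

Let $\gamma'=2^r\gamma$. By Lemma \ref{nondeg}(i), we can choose the length
$\tau$ of the noise intervals such that
\[
v:=v_a(\tau)=\min\big(\V(a),\,4\gamma'n^{-1}\log n\big).
\]
We apply Theorem \ref{prod} to $f=e^{\im\Delta_\tau a}$, with $\nu=2r+1$ and
$m=r$. Condition [B1] holds by the choice of $\tau$.

To check [B2], use the orthogonal coordinates $U_0$ and
$(V_0^{j,0}\pm V_0^{j,1})/\sqrt2$. The function $\sin\Delta_\tau a$ is odd in
each of the $r$ differences. A monomial of degree less than $r$ omits one of
them, and is thus orthogonal to $\sin\Delta_\tau a$. Moreover,
$1-\cos\Delta_\tau a=|f-1|^2/2$ has $L^p$-norm at most $Cv^{1/p}$. Now
\eqref{hyper}, with $p$ close to one, gives [B2] with $\Lambda$ independent of
$a$.

The same symmetry gives $\E f=1-v/2$, and $s_r\le1/4$ by \eqref{r}. Proposition
\ref{embed}(ii) and Theorem \ref{prod}(i) yield
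\[
\Big|\E\prod_{k=1}^ne^{\im a(X_k)}\Big|^{2^r}
\le Ce^{-nv/2}e^{nv/4}+Cn^{-\gamma'}\le Ce^{-n\V(a)/4}+Cn^{-\gamma'}
\]
for $n\ge n_0$. We take the $2^r$th root and enlarge $C$ to cover $n<n_0$. \qed

\subsection{Proofs of Theorems \ref{LLT} and \ref{degenerate}}\label{pfLLT}

In all cases $g$ is not a polynomial. By Theorem \ref{main} and Lemma
\ref{nondeg}(iii), on every compact set we have
\begin{equation}\label{dom}
|\varphi_n(\theta)|\le C\exp\big(-cn\operatorname{dist}(\theta,\mathcal Z)^2\big)
+Cn^{-\gamma},
\end{equation}
where $c$ does not depend on $\gamma$. Setting $\theta=t/\sqrt n$ and using
Theorem \ref{CLT}, we get $e^{-\sigma^2t^2/2}\le Ce^{-ct^2}$ for all $t$. Hence
$\sigma>0$.

Assume [L], and let $\theta\in\mathcal Z$. The polynomial given by Lemma
\ref{nondeg}(ii) takes countably many values outside a null set, so it is
constant. By [L], this forces $\theta\in2\pi\Z$. Fourier inversion gives
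\begin{equation}\label{inv}
\sigma_n\P(S_n=x)=\frac1{2\pi}\int_{|t|\le\pi\sigma_n}e^{-\im tx_n}\,\E[e^{\im tZ_n}]\,dt .
\end{equation}
By \eqref{dom}, the integrand is bounded by $Ce^{-ct^2}+Cn^{-1}$. Theorem
\ref{CLT} and dominated convergence prove Theorem \ref{LLT}(i).

Theorem \ref{LLT}(ii) is a special case of Theorem \ref{degenerate}, to which we
now turn. The indicator of $(0,h]$ lies between two continuous integrable
functions with compactly supported Fourier transforms and arbitrarily close
integrals (the Beurling--Selberg functions). It therefore suffices to show, for
every such function $F$, that
\[
\sigma_n\E[F(S_n-x)]=\frac{\sigma_n}{2\pi}\int\widehat F(\theta)\varphi_n(\theta)
e^{-\im\theta x}d\theta=\phi(x_n)\int F(y)\,dy+o(1)
\]
uniformly in $x$. Split the support of $\widehat F$ according to the nearest
point $\theta'\in\mathcal Z$, and substitute $\theta=\theta'+t/\sigma_n$. There
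are finitely many pieces, and \eqref{dom} justifies dominated convergence on each
of them. The piece $\theta'=0$ gives the main term.

For $\theta'\neq0$, choose a polynomial $P$ with $\theta'g-P\in2\pi\Z$ a.e. Then
\begin{equation}\label{peak}
|\varphi_n(\theta'+t/\sigma_n)|
=\Big|\E\exp\Big(\im\sum_{k=1}^nP(X_k)+\im tZ_n\Big)\Big| .
\end{equation}
It remains to show that this tends to zero for fixed $t$. We use the following
dimension-free bound \cite{CW,Ko}: a polynomial $Y$ of degree at most $D$ in
Gaussian variables satisfies $|\E e^{\im Y}|\le C_D\Var(Y)^{-1/(2D)}$. Let
$Z_{n,D}=\sum_{q\le D}Z_n^{(q)}$, where $D\ge\deg P$. By [BM],
\[
\|Z_n-Z_{n,D}\|_2^2\le C\sum_{q>D}\|g(X_0)^{(q)}\|_2^2
\]
uniformly in $n$. Since $\Var(Z_{n,D})\le1$, the variance of
$\sum_kP(X_k)+tZ_{n,D}$ tends to infinity. Letting first $n\to\infty$ and then
$D\to\infty$, we conclude that \eqref{peak} tends to zero. \qed

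\subsection{Proofs of Theorem \ref{EE} and Corollary \ref{rate}}\label{pfEE}

\begin{proof}[Proof of Theorem \ref{EE}]
Let $\gamma'=2\gamma+4$. In case (i), $\V(\theta g)\ge c\theta^2$ on
$[-\pi,\pi]$. In case (ii), $\Delta g$ is not a.s.\ zero and $\mathcal Z=\{0\}$,
so the proof of Lemma \ref{nondeg}(iii) gives
$\V(\theta g)\ge c\min(\theta^2,1)$ on $\R$. In both cases $\sigma>0$, as before.
By Theorem \ref{main}, there is $T_n=C_1\sqrt{\log n}$, with $C_1^2\ge2\gamma'$,
such that
\begin{equation}\label{tail}
|\E e^{\im tZ_n}|\le Cn^{-\gamma'}
\end{equation}
for $T_n\le|t|\le\pi\sigma_n$ in case (i), and for all $|t|\ge T_n$ in case (ii).

Now let $|t|\le T_n$ and $\theta=t/\sigma_n$. We apply Theorem \ref{prod}(ii) to
$f=e^{\im\theta(g-\mu)}$, with $\nu=1$ and $m=d$. Condition [B1] holds because
$v\le C\theta^2$. Condition [B2] follows from [BM] and
$\|f-1-\im\theta(g-\mu)\|_2\le C\theta^2$. Thus
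\[
\E e^{\im tZ_n}=e^{-t^2/2}e^RQ+O(n^{-\gamma'}),\qquad
R=n\log\E f+w+\sigma_n^2\theta^2/2 .
\]
We have $\log\E f=-\theta^2\Var(g(X_0))/2+O(|\theta|^3)$ and
$\E[u_ku_l]=-\theta^2\Cov(g(X_k),g(X_l))+O(|\theta|^3)$. The quadratic terms of
$R$ therefore cancel, except for the pairs with $|\rho(k-l)|\le\eta$. Hence
\[
|R|\le Cn\theta^2\eta^{d-b}+Cn^{1+\kappa}|\theta|^3,
\]
which is bounded by a negative power of $n$.

As $g(X_0)$ has all moments, $\log\E f$ and the moments $\E u_A$ with $|A|$
bounded are smooth functions of $\theta$ near zero. Their derivatives are bounded
uniformly in $A$. Since $|\theta|\le C(\log n/n)^{1/2}$, Taylor expansions of
sufficiently high fixed order approximate $Q$ and $R$ within $O(n^{-\gamma'})$.
We also truncate the exponential series of $e^R$. This yields an integer $D$ and
polynomials $Q_n$ of degree at most $D$ such that
\begin{equation}\label{poly}
\E e^{\im tZ_n}=e^{-t^2/2}Q_n(t)+O(n^{-\gamma'}),\qquad|t|\le T_n .
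\end{equation}

Next we identify $Q_n$. It is bounded on $[-1,1]$, so its coefficients are
bounded. Under [BM], the condition $g(X_0)\in L^p$ with $p>2$ implies
$\|S_n-n\mu\|_p\le C\sqrt n$; this is the moment estimate of \cite{NN}.
Consequently, every derivative of
\[
G_n(t)=e^{t^2/2}\,\E e^{\im tZ_n}-Q_n(t)
\]
is bounded on $[-1,1]$ uniformly in $n$, while $G_n=O(n^{-\gamma'})$ there. The
Landau--Kolmogorov inequality
\[
\|G^{(j)}\|_\infty\le C\big(\|G\|_\infty+\|G\|_\infty^{1/2}\|G^{(2j)}\|_\infty^{1/2}\big)
\]
shows that the derivatives of $G_n$ at zero of order at most $D$ are
$O(n^{-\gamma'/2})$. Recall that $e^{t^2/2+\im ty}=\sum_jH_j(y)(\im t)^j/j!$.
Hence \eqref{poly} holds, with error $O(n^{-\gamma'/2})$, for
\[
Q_n(t)=\sum_{j=0}^D\E[H_j(Z_n)]\frac{(\im t)^j}{j!}.
\]
With this choice, $e^{-t^2/2}Q_n(t)$ is the Fourier transform of $p_{n,D}$. Its
absolute integral over $|t|>T_n$ is $O(n^{-\gamma-1})$.

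Part (i) now follows from \eqref{inv} and \eqref{tail}. For (ii), we apply
Esseen's smoothing inequality with cut-off $n^\gamma$. The two transforms differ
by at most $C|t|$ for $|t|\le n^{-\gamma}$, and by $O(n^{-\gamma-1})$ elsewhere.
The resulting bound is $O(n^{-\gamma})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
The coefficients of $Q_n-1$ are bounded by $C\sup_{|t|\le1}|Q_n(t)-1|$, because
its degree is bounded. The first claim thus follows from \eqref{poly},
Proposition \ref{embed}(i) and Theorem \ref{EE}(i).

For the second claim, let $g_s(x)=\E[g(x+W^0_{1-s})]$, which is smooth for
$s<1$. It\^o's formula gives $g(X_k)-\mu=\int_0^1g_s'(W^k_s)\,dW^k_s$. Therefore
\[
\langle M^n\rangle_1=\sigma_n^{-2}\sum_{k,l=1}^n\Phi_{kl},\qquad
\Phi_{kl}=\rho(k-l)\int_0^1g_s'(W_s^k)\,g_s'(W_s^l)\,ds .
\]
By the Cauchy--Schwarz and Burkholder inequalities,
$\|\Phi_{kl}\|_2\le C|\rho(k-l)|$.

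We use Gebelein's inequality in the form given in \cite{NPY}. Suppose that $\Phi$
and $\Phi'$ are functionals of two Gaussian spaces whose elements have
correlation at most $\vartheta$, and that $\Phi^{(q)}=0$ for $1\le q<d$. Then
$|\Cov(\Phi,\Phi')|\le\vartheta^d\|\Phi\|_2\|\Phi'\|_2$. If $g$ is even, then
$\Phi_{kl}$ is invariant under $W\mapsto-W$, so we may take $d=2$. Since
$\rho_*<1$, the spaces generated by $(W^k,W^l)$ and $(W^{k'},W^{l'})$ satisfy
\[
\vartheta\le C\max\big\{|\rho(i-j)|:\ i\in\{k,l\},\ j\in\{k',l'\}\big\}.
\]
Summing over the four indices and using $\sum_k|\rho(k)|^d<\infty$, we obtain
\[
\Var\langle M^n\rangle_1\le\frac Cn\Big(\sum_{|k|<n}|\rho(k)|\Big)^2 .
\]
As $\E\langle M^n\rangle_1=1$, the proof is complete.
\end{proof}

\end{document}
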